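# Representability for Enriched Prederivators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr E$ be a closed symmetric monoidal derivator. Richardson proved that a morphism from an $\mathscr E$-prederivator to $\mathscr E$ is representable as soon as its underlying enriched functor is. His proof first passes from $\mathscr E$-prederivators, with their morphisms and transformations, to ordinary prederivators, and this requires a long series of coherence results.

We give a direct proof of the theorem in its full generality. Regarding morphisms into $\mathscr E$ as actions reduces the Yoneda lemma for $\mathscr E$-categories to the unit and associativity laws. The same laws show that the value of $FY$ at $b$ is a retract of $F(b^*Y)$, naturally in $F$. The theorem follows because a retract of an isomorphism is an isomorphism.

# 1 Introduction

### Enriched prederivators

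A derivator $\mathscr E$ assigns to each small category $\mathrm A$ a category $\mathscr E(\mathrm A)$ of coherent diagrams of shape $\mathrm A$. When $\mathscr E$ is monoidal, Groth, Ponto and Shulman [3] assemble the categories $\mathscr E(\mathrm A^{\mathrm{op}}\times\mathrm B)$ into a bicategory $\mathscr P\mathrm{rof}(\mathscr E)$. Richardson [9] bases a theory of enriched derivators on categories enriched over this bicategory, which he calls **$\mathscr E$-categories**.

Every object of an $\mathscr E$-category $\mathscr A$ has a shape, which is a small category. The objects whose shape is the terminal category $[0]$ form an $\mathscr E([0])$-enriched category $\mathscr A([0])$. An **$\mathscr E$-prederivator** is an $\mathscr E$-category whose objects can be pulled back along functors between shapes.

Two theorems are singled out in the introduction to [9], and we prove both. The first is a Yoneda lemma [9, Theorem 4.2.1], which is our Theorem 2.3.1:

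**Theorem.** *For an object $X$ of shape $\mathrm A$ in an $\mathscr E$-category $\mathscr A$, and an $\mathscr E$-morphism $F:\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$, the $\mathscr E$-natural transformations $\mathscr A(X,-)\Rightarrow F$ are in natural bijection with the maps $\mathrm h_{\mathrm A}\to FX$.*

Here $\mathrm h_{\mathrm A}$ is the identity of $\mathrm A$ in $\mathscr P\mathrm{rof}(\mathscr E)$. The second is the representability theorem [9, Theorem 5.2.6]. It is our main concern, and appears as Theorem 3.2.3:

**Theorem.** *For an $\mathscr E$-prederivator $\mathscr A$, an $\mathscr E$-morphism $F:\mathscr A\to\underline{\mathscr E}$ is representable precisely when its underlying $\mathscr E([0])$-functor $\mathscr A([0])\to\underline{\mathscr E}([0])$ is representable.*

### Representability and retracts

To our knowledge, the only earlier proof is the one in [9], and we keep its first and last steps. The Yoneda lemma extends a representation over $\mathscr A([0])$ to a transformation $\beta$ over $\mathscr A$, and the invertibility of $\beta$ is tested pointwise, using the axiom **Der 2** for $\mathscr E$. The difficulty lies between these steps, in comparing $b^*\beta_Y$ with $\beta_{b^*Y}$.

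In [9] this comparison rests on four results:

- $\mathscr A$ induces a prederivator (Theorem 5.1.10).
- $\underline{\mathscr E}$ is an $\mathscr E$-prederivator (Theorem 5.1.14, using the coherence results for coends and cotensors in Sections 3.6 and 3.7).
- $\mathscr E$-morphisms induce pseudonatural transformations (Proposition 5.2.1).
- $\mathscr E$-natural transformations induce modifications (Lemma 5.2.2).

We need none of these. The units of $Y$ and $b^*Y$ determine two maps $p$ and $q$, and a unit law gives one equation between them. Acting by $p$ and then by $q$ exhibits $b^*\beta_Y$ as a retract of $\beta_{b^*Y}$. This is Lemma 3.2.1. We take only definitions from [9].

The tools have classical sources. Actions of categories enriched over a bicategory are the modules of Street [11], and our proof of the Yoneda lemma is the usual one; compare [5, Section 1.9]. The description of restriction as a tensor product is familiar from the base change objects of Ponto and Shulman [8] and the weighted colimits of Groth and Shulman [4].

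The pair $p,q$ is modelled on Street's theory of absolute colimits [10], and most closely on Garner's description of such colimits by two maps and two equations [1]. Garner works with an adjoint pair of weights, over a bicategory with complete and cocomplete hom-categories; our argument needs neither assumption. A related conservativity result, over a monoidal category, is [6, Proposition A.1]. Richardson himself observes that pullbacks are weighted colimits preserved by all $\mathscr E$-morphisms between $\mathscr E$-prederivators [9, Example 5.3.2], but deduces their preservation from his Proposition 5.2.1.

### Organisation

Chapter 2 states the facts about derivators that we quote, recalls the definitions concerning $\mathscr E$-categories, and proves the Yoneda lemma. Chapter 3 recalls $\mathscr E$-prederivators, constructs the retraction, and proves the representability theorem.

**Notation.**

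- $\mathscr E$ is a closed symmetric monoidal derivator, with external product $\boxtimes:\mathscr E(\mathrm A)\times\mathscr E(\mathrm B)\to\mathscr E(\mathrm A\times\mathrm B)$.
- A **profunctor from $\mathrm A$ to $\mathrm B$** is an object of $\mathscr E(\mathrm A^{\mathrm{op}}\times\mathrm B)$.
- An object $b\in\mathrm B$ is also a functor $[0]\to\mathrm B$. On profunctors to $\mathrm B$, we write $b^*$ for restriction along $b$ in the second variable.
- We write $\mathscr A(X,Y)$ for the object called $\widetilde{\operatorname{map}}_{\mathscr A}(X,Y)$ in [9], and $1$ for any identity map.

# 2 $\mathscr E$-Categories

In Section 2.1 we recall the bicategory $\mathscr P\mathrm{rof}(\mathscr E)$ and express restriction in terms of its composition. In Section 2.2 we recall $\mathscr E$-categories and describe morphisms into $\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ as actions. The Yoneda lemma follows in Section 2.3.

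## 2.1 The cancelling tensor product

We use the following standard facts from [2, Sections 1 and 2]. For any small category $\mathrm J$, the shift $\mathscr E^{\mathrm J}=\mathscr E(\mathrm J\times-)$ is a derivator. For any $u:\mathrm J\to\mathrm K$, the adjunctions $u_!\dashv u^*\dashv u_*$ between $\mathscr E^{\mathrm J}$ and $\mathscr E^{\mathrm K}$ are adjunctions in the 2-category of derivators, derivator maps and modifications. For $\mathscr E^{\mathrm A^{\mathrm{op}}}$, the axiom **Der 2** says that a map $f$ of profunctors from $\mathrm A$ to $\mathrm B$ is invertible whenever $b^*f$ is invertible for all $b\in\mathrm B$.

Given profunctors $V$ from $\mathrm A$ to $\mathrm B$ and $W$ from $\mathrm B$ to $\mathrm C$, their **cancelling tensor product** is the profunctor
$$W\otimes V=\int^{\mathrm B}W\boxtimes V$$
from $\mathrm A$ to $\mathrm C$. The coend is a restriction, to the opposite of the twisted arrow category of $\mathrm B$, followed by a homotopy colimit. Thus $-\otimes V$ is a composite of derivator maps with right adjoints, the right adjoint of $-\boxtimes V$ existing because $\mathscr E$ is closed. We write $[V,-]$ for the right adjoint of $-\otimes V$. For $d\in\mathrm C$, we write
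$$\kappa:d^*(W\otimes V)\xrightarrow{\ \cong\ }d^*W\otimes V$$
for the structure isomorphism of the derivator map $-\otimes V$.

By [3, Theorem 5.9], $\otimes$ is the composition of a bicategory $\mathscr P\mathrm{rof}(\mathscr E)$, whose objects are small categories. We denote its identities by $\mathrm h_{\mathrm A}$ and its left unit isomorphism by $\lambda$. Its associator $\alpha$ is the composite
$$
\begin{aligned}
(U\otimes W)\otimes V&\cong\int^{\mathrm B}\!\!\int^{\mathrm C}(U\boxtimes W)\boxtimes V
\cong\int^{\mathrm C}\!\!\int^{\mathrm B}(U\boxtimes W)\boxtimes V\\
&\cong\int^{\mathrm C}\!\!\int^{\mathrm B}U\boxtimes(W\boxtimes V)\cong U\otimes(W\otimes V).
\end{aligned}
$$
The third step comes from the associator of $\mathscr E$, which is a modification by definition. The others are the cocontinuity and Fubini isomorphisms. They are mates or inverses of mates, formed from structure isomorphisms and the units and counits of adjunctions $u_!\dashv u^*$, so they too are modifications in $U$. The modification axiom for $\alpha$ reads
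$$\kappa\circ d^*\alpha=\alpha\circ(\kappa\otimes1)\circ\kappa\ :\ d^*((U\otimes W)\otimes V)\to d^*U\otimes(W\otimes V),\tag{2.1}$$
for any object $d$ in the target category of $U$.

**Lemma 2.1.1.** *Let $b\in\mathrm B$, and put $e=b^*\mathrm h_{\mathrm B}$. For profunctors $W$ to $\mathrm B$ there is a natural isomorphism $\theta_W:e\otimes W\to b^*W$, such that*
$$\kappa\circ\theta_{W\otimes V}\circ\alpha=\theta_W\otimes1\ :\ (e\otimes W)\otimes V\to b^*W\otimes V.$$

*Proof.* Set $\theta_W=b^*\lambda_W\circ\kappa^{-1}$. Using in turn (2.1), the identity $\lambda_{W\otimes V}\circ\alpha=\lambda_W\otimes1$ valid in any bicategory, and the naturality of $\kappa$, we get
$$
\begin{aligned}
\kappa\circ\theta_{W\otimes V}\circ\alpha
&=\kappa\circ b^*(\lambda_{W\otimes V}\circ\alpha)\circ\kappa^{-1}\circ(\kappa^{-1}\otimes1)\\
&=\kappa\circ b^*(\lambda_W\otimes1)\circ\kappa^{-1}\circ(\kappa^{-1}\otimes1)\\
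&=(b^*\lambda_W\circ\kappa^{-1})\otimes1.\qquad\square
\end{aligned}
$$

From now on we omit the associativity and unit isomorphisms of $\mathscr P\mathrm{rof}(\mathscr E)$, as the coherence theorem for bicategories [7] allows.

## 2.2 Basic definitions

The definitions in this section are those of [9, Section 4.1].

**Definition 2.2.1.** An **$\mathscr E$-category** $\mathscr A$ has a collection of objects, each with a small category as its **shape**. For objects $X$ of shape $\mathrm A$ and $Y$ of shape $\mathrm B$, it has a profunctor $\mathscr A(X,Y)$ from $\mathrm A$ to $\mathrm B$. It also has composition and unit maps
$$c:\mathscr A(Y,Z)\otimes\mathscr A(X,Y)\to\mathscr A(X,Z),\qquad j_X:\mathrm h_{\mathrm A}\to\mathscr A(X,X),$$
which satisfy the associativity and unit laws. For maps $g:W\to\mathscr A(Y,Z)$ and $f:V\to\mathscr A(X,Y)$, we write $g\cdot f=c\circ(g\otimes f)$.

An **$\mathscr E$-morphism** $F:\mathscr A\to\mathscr B$ is a shape-preserving assignment on objects, together with maps $F:\mathscr A(Y,Z)\to\mathscr B(FY,FZ)$ such that $F\circ j=j$ and $F\circ c=F\cdot F$.

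An **$\mathscr E$-natural transformation** $\beta:F\Rightarrow G$ is a family of maps $\beta_Y:\mathrm h\to\mathscr B(FY,GY)$ such that $\beta_Z\cdot F=G\cdot\beta_Y$ as maps $\mathscr A(Y,Z)\to\mathscr B(FY,GZ)$. Such transformations compose by $(\beta'\beta)_Y=\beta'_Y\cdot\beta_Y$.

**Definition 2.2.2.** The $\mathscr E$-category $\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ has the profunctors from $\mathrm A$ to $\mathrm B$ as its objects of shape $\mathrm B$, and has mapping objects $[V,V']$. Write $f^\flat:W\otimes V\to V'$ for the adjunct of $f:W\to[V,V']$. Units and composition are defined by
$$j^\flat=1,\qquad(g\cdot f)^\flat=g^\flat\circ(1\otimes f^\flat).\tag{2.2}$$
In other words, composition is adjunct to evaluating twice. For $\mathrm A=[0]$ we write $\underline{\mathscr E}$.

**Lemma 2.2.3.** *An $\mathscr E$-morphism $F:\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ amounts to profunctors $FY$, from $\mathrm A$ to the shape of $Y$, with an **action** $\mu:\mathscr A(Y,Z)\otimes FY\to FZ$ such that*
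$$\mu\circ(j\otimes1)=1,\qquad\mu\circ(c\otimes1)=\mu\circ(1\otimes\mu).$$
*An $\mathscr E$-natural transformation $F\Rightarrow G$ amounts to maps $\beta_Y:FY\to GY$ such that*
$$\beta_Z\circ\mu=\mu\circ(1\otimes\beta_Y).$$
*It is invertible if and only if each of these maps is.*

*Proof.* Put $\mu=F^\flat$, and identify $\beta_Y$ with $\beta_Y^\flat$. By (2.2), the three equations are the adjuncts of $F\circ j=j$, $F\circ c=F\cdot F$ and $\beta_Z\cdot F=G\cdot\beta_Y$. Also by (2.2), identities and composites of transformations are computed componentwise. If invertible maps commute with the actions, then so do their inverses. $\square$

**Definition 2.2.4.** For $X$ of shape $\mathrm A$, the $\mathscr E$-morphism $\mathscr A(X,-):\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ is given by the action $\mu=c$. An $\mathscr E$-morphism into $\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ is **representable** if it is isomorphic to one of this form.

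## 2.3 The Yoneda lemma

We extend the dot notation to actions, writing $g\cdot x=\mu\circ(g\otimes x)$ for $g:W\to\mathscr A(Y,Z)$ and $x:V\to FY$. The equations of Lemma 2.2.3 become
$$j\cdot x=x,\qquad(g'\cdot g)\cdot x=g'\cdot(g\cdot x),\qquad\beta_Z\circ(g\cdot x)=g\cdot(\beta_Y\circ x).$$

**Theorem 2.3.1 (Yoneda lemma).** *Let $X$ be an object of shape $\mathrm A$ in an $\mathscr E$-category $\mathscr A$, and let $F:\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ be an $\mathscr E$-morphism. Then $\beta\mapsto\beta_X\circ j_X$ is a bijection*
$$\{\mathscr E\text{-natural transformations }\mathscr A(X,-)\Rightarrow F\}\ \cong\ \mathscr E(\mathrm A^{\mathrm{op}}\times\mathrm A)(\mathrm h_{\mathrm A},FX),$$
*natural in $X$ and $F$. Its inverse sends $f$ to the transformation $\beta^f$ with components $\beta^f_Y=\mu\circ(1\otimes f)$.*

*Proof.* We have $\beta^f_Y\circ g=g\cdot f$ for every map $g$ into $\mathscr A(X,Y)$. So $\beta^f$ commutes with the actions by associativity, and $\beta^f_X\circ j_X=j_X\cdot f=f$. Conversely, any $\beta$ satisfies
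$$\beta_Y\circ g=\beta_Y\circ(g\cdot j_X)=g\cdot(\beta_X\circ j_X).$$
Taking $g=1$ gives $\beta=\beta^f$, with $f=\beta_X\circ j_X$.

The bijection commutes with postcomposition, so it is natural in $F$. For naturality in $X$, let $k:\mathrm h_{\mathrm A}\to\mathscr A(X,X')$. This induces $\beta^k:\mathscr A(X',-)\Rightarrow\mathscr A(X,-)$ and $Fk=\mu\circ(k\otimes1):FX\to FX'$. The composite $\beta^f\beta^k$ corresponds to $\beta^f_{X'}\circ k=k\cdot f=Fk\circ f$, as required. $\square$

# 3 Enriched Prederivators

In Section 3.1 we recall the part of the definition of an $\mathscr E$-prederivator that we need, and write it as an equation in $\mathscr P\mathrm{rof}(\mathscr E)$. In Section 3.2 we deduce the representability theorem from this equation.

## 3.1 $\mathscr E$-Prederivators

An **$\mathscr E$-prederivator** [9, Definition 5.1.1] is an $\mathscr E$-category $\mathscr A$ with an object $u^*Y$ of shape $\mathrm A$, for each functor $u:\mathrm A\to\mathrm B$ and each $Y$ of shape $\mathrm B$, and with isomorphisms
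$$\gamma^{u,v}:(u^{\mathrm{op}}\times v)^*\mathscr A(X,Y)\xrightarrow{\ \cong\ }\mathscr A(u^*X,v^*Y).$$
There are four axioms. The first makes these data strictly functorial; in particular, $\mathrm{id}^*X=X$. The second asks that $\gamma^{u,\mathrm{id}}$ be $\mathscr E$-natural in $Y$ and that $\gamma^{\mathrm{id},v}$ be $\mathscr E$-natural in $X$. The last two impose further compatibilities with units and composition, and play no role here.

Fix $Y$ of shape $\mathrm B$ and $b\in\mathrm B$. The object $b^*Y$ has shape $[0]$, and we have isomorphisms
$$\gamma=\gamma^{\mathrm{id},b}:b^*\mathscr A(X,Y)\to\mathscr A(X,b^*Y).$$
Naturality in the contravariant variable $X$ is defined by exchanging the tensor factors, using the symmetry of $\mathscr E$. So, as in Lemma 2.2.3, it says that $\gamma$ commutes with the right actions of $\mathscr A$. These are $b^*c\circ\kappa^{-1}$ on the source and $c$ on the target, and the axiom reads
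$$\gamma\circ b^*c=c\circ(\gamma\otimes1)\circ\kappa\ :\ b^*\big(\mathscr A(X',Y)\otimes\mathscr A(X,X')\big)\to\mathscr A(X,b^*Y).\tag{3.1}$$
This is also how the axiom is written out in [9, Remark 5.1.2].

Let $e$ and $\theta$ be as in Lemma 2.1.1, and consider the isomorphisms
$$\delta_X=\gamma\circ\theta:e\otimes\mathscr A(X,Y)\to\mathscr A(X,b^*Y).$$
By the naturality of $\theta$, then (3.1), then Lemma 2.1.1, they satisfy
$$\delta_X\circ(e\otimes c)=\gamma\circ b^*c\circ\theta=c\circ(\gamma\otimes1)\circ\kappa\circ\theta=c\circ(\delta_{X'}\otimes1).\tag{3.2}$$

## 3.2 A representability theorem

We begin with the retraction. We then use it to detect isomorphisms on objects of shape $[0]$, which gives the theorem.

**Lemma 3.2.1.** *Let $Y$ be an object of shape $\mathrm B$ in an $\mathscr E$-prederivator $\mathscr A$, let $b\in\mathrm B$, and put $e=b^*\mathrm h_{\mathrm B}$. For every $\mathscr E$-morphism $F:\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$ there are maps*
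$$e\otimes FY\xrightarrow{\ s\ }F(b^*Y)\xrightarrow{\ r\ }e\otimes FY,$$
*natural in $F$, such that $r\circ s=1$.*

*Proof.* Write $Z=b^*Y$, and transport the units of $Y$ and $Z$ across $\delta$:
$$p=\delta_Y\circ(e\otimes j_Y):e\to\mathscr A(Y,Z),\qquad q=\delta_Z^{-1}\circ j_Z:\mathrm h_{[0]}\to e\otimes\mathscr A(Z,Y).$$
By (3.2) and the unit law,
$$\delta_Y\circ(e\otimes c)\circ(q\otimes p)=(\delta_Z\circ q)\cdot p=j_Z\cdot p=p.$$
Applying $\delta_Y^{-1}$ gives
$$(e\otimes c)\circ(q\otimes p)=e\otimes j_Y.\tag{3.3}$$

Let $s$ and $r$ be the actions of $p$ and $q$:
$$
\begin{aligned}
s&:\ e\otimes FY\xrightarrow{\ p\otimes1\ }\mathscr A(Y,Z)\otimes FY\xrightarrow{\ \mu\ }FZ,\\
r&:\ FZ\xrightarrow{\ q\otimes1\ }e\otimes\mathscr A(Z,Y)\otimes FZ\xrightarrow{\ e\otimes\mu\ }e\otimes FY.
\end{aligned}
$$
These are natural in $F$, since $p$ and $q$ do not depend on $F$ and $\mathscr E$-natural transformations commute with $\mu$. Finally,
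$$
\begin{aligned}
r\circ s&=(e\otimes\mu)\circ(e\otimes1\otimes\mu)\circ(q\otimes p\otimes1)&&\text{by functoriality of }\otimes\\
&=(e\otimes\mu)\circ(e\otimes c\otimes1)\circ(q\otimes p\otimes1)&&\text{by associativity of }\mu\\
&=(e\otimes\mu)\circ(e\otimes j_Y\otimes1)&&\text{by (3.3)}\\
&=1&&\text{by the unit law for }\mu.\qquad\square
\end{aligned}
$$

**Proposition 3.2.2.** *Let $\mathscr A$ be an $\mathscr E$-prederivator, and let $\beta:F\Rightarrow G$ be an $\mathscr E$-natural transformation between $\mathscr E$-morphisms $\mathscr A\to\underline{\mathscr E}^{\mathrm A^{\mathrm{op}}}$. If $\beta_Z$ is invertible for every $Z$ of shape $[0]$, then $\beta$ is invertible.*

*Proof.* Let $Y$ have shape $\mathrm B$, and let $b\in\mathrm B$. By Lemma 3.2.1, $e\otimes\beta_Y$ is a retract of the isomorphism $\beta_{b^*Y}$. It is therefore invertible, with inverse $r\circ\beta_{b^*Y}^{-1}\circ s$. By Lemma 2.1.1, $b^*\beta_Y$ is invertible too. This holds for all $b$, so $\beta_Y$ is invertible by **Der 2**. By Lemma 2.2.3, so is $\beta$. $\square$

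Recall that $\mathscr A([0])$ is the full sub-$\mathscr E$-category of $\mathscr A$ on the objects of shape $[0]$. Profunctors from $[0]$ to $[0]$ form the monoidal category $\mathscr E([0])$. On objects of this shape, Definition 2.2.1 is thus the usual definition of categories, functors and natural transformations enriched over $\mathscr E([0])$. In particular, since $\mathscr E$-morphisms preserve shapes, an $\mathscr E([0])$-functor $\mathscr A([0])\to\underline{\mathscr E}([0])$ is the same thing as an $\mathscr E$-morphism $\mathscr A([0])\to\underline{\mathscr E}$, and likewise for transformations.

**Theorem 3.2.3.** *For an $\mathscr E$-prederivator $\mathscr A$ and an $\mathscr E$-morphism $F:\mathscr A\to\underline{\mathscr E}$, the following are equivalent:*

1. *$F$ is representable.*
2. *The $\mathscr E([0])$-functor $F:\mathscr A([0])\to\underline{\mathscr E}([0])$ is representable.*

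*Moreover, every representation in (2) extends uniquely to a representation in (1).*

*Proof.* An object representing $F$ has shape $[0]$, so a representation of $F$ restricts to one over $\mathscr A([0])$.

Conversely, let $X$ have shape $[0]$, and let $\beta:\mathscr A(X,-)\Rightarrow F$ be an isomorphism over $\mathscr A([0])$. Put $f=\beta_X\circ j_X$. By Theorem 2.3.1, applied to $\mathscr A([0])$, the components of $\beta$ are the maps $\mu\circ(1\otimes f)$. By the same theorem, applied to $\mathscr A$, this formula defines the unique $\mathscr E$-natural extension $\beta^f$ of $\beta$ to $\mathscr A$. By Proposition 3.2.2, $\beta^f$ is invertible. $\square$

**Remark 3.2.4.** The proof gives slightly more than [9, Theorem 5.2.6]. It applies to any $\mathscr E$-category in which, for each $Y$ and each object $b$ of its shape, there is an object $b^*Y$ of shape $[0]$ with isomorphisms $\gamma$ satisfying (3.1). No other pullbacks are required, and the choices for different $Y$ and $b$ need not be compatible.
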